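\documentclass{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unimodality for almost all labelings]{The Eulerian polynomials of a poset are unimodal for almost all labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Neggers--Stanley conjecture asserted that the descent polynomial of the linear extensions of a labeled poset has only real roots. It is false, but whether these polynomials are always unimodal is still open. We prove unimodality for almost all labelings of every large poset whose longest chain omits a fixed proportion of the elements. Nothing else is assumed about the poset. For the same labelings, the central coefficients are strictly log-concave and obey a Gaussian local limit law with an explicit variance. Real-rootedness, in contrast, can fail for almost all labelings.

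The main tool is a substitute for interlacing that holds for every poset. Deleting a minimal element changes the vector of adjacency probabilities of the cover relations by at most $1$ in the $\ell^1$ norm. Hence, for every labeling, it lowers the mean number of descents by an amount between $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}

For a poset $P$ with $n$ elements, let $\LL(P)$ be the set of its \emph{linear extensions}, written as words $L=L_1\cdots L_n$, and let $e(P)=|\LL(P)|$. The \emph{height} $\hgt(P)$ is the number of elements in a longest chain. A \emph{labeling} is a bijection $\omega\colon P\to\{1,\dots,n\}$. It determines the statistic
\[
\des L=\bigl|\{i \mid \omega(L_i)>\omega(L_{i+1})\}\bigr|
\]
and the \emph{$(P,\omega)$-Eulerian polynomial}
\[
W_{P,\omega}(x)=\sum_{L\in\LL(P)}x^{\des L}=\sum_k h_kx^k .
\]
We write $\mu=\mu(P,\omega)$ for the mean of $\des$ on $\LL(P)$.

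An antichain gives the classical Eulerian polynomial, which has only real roots. Savage and Visontai \cite{SV} extended this property to the $\mathbf{s}$-Eulerian polynomials. They refined each polynomial by the last entry of an inversion sequence and showed that the parts interlace. Their polynomials belong to weighted chains, in the theory of lecture hall $P$-partitions \cite{BL}.

For general posets, real-rootedness was conjectured by Neggers \cite{Neg} for order-preserving (\emph{natural}) labelings, and by Stanley for all labelings; see \cite{Bre}. It holds for disjoint unions of chains \cite{Sim}, for series-parallel posets \cite{Wag} and for generalized snake posets \cite{BJ}, with natural labelings. Br\"and\'en \cite{BrC} and Stembridge \cite{Ste} showed that it fails in general.

What remains is the question of whether $W_{P,\omega}$ is always unimodal, or even log-concave \cite[Question~1]{BrS}. Unimodality is known for naturally labeled graded posets \cite{RW} and for sign-graded posets \cite{BrG}, where the polynomial is palindromic. Log-concavity is known for naturally labeled posets of width two \cite{AJ}. A broader conjecture on lattice polytopes, which would have implied unimodality for natural labelings, was recently disproved by Ferroni \cite{Fer}.

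The positive results above restrict the structure of the poset. We let the poset be arbitrary, provided that it is not nearly a chain, and discard a vanishing proportion of the labelings.

Let $H(P)$ be the set of cover relations of $P$. For $\alpha=(p,y)\in H(P)$, let $J_\alpha(L)$ be $1$ if $y$ immediately follows $p$ in $L$, and $0$ otherwise. The \emph{adjacency probability} $\rho_\alpha=\rho^P_\alpha$ is the mean of $J_\alpha$ on $\LL(P)$. Put
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{12}\Bigl(n-1-\sum_{\alpha\in H(P)}\rho_\alpha^2\Bigr),
\end{equation}
and let $g$ be the standard normal density.

\begin{thm}\label{thm:main}
For all $\delta,\gamma,K>0$ there is an $n_0$ with the following property. If $P$ is any poset with $n\ge n_0$ elements and $\hgt(P)\le(1-\delta)n$, then for at least $(1-\gamma)\,n!$ labelings $\omega$,
\begin{enumerate}[label=\emph{(\alph*)}]
\item $W_{P,\omega}(x)$ is unimodal;
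\item $h_k^2>h_{k-1}h_{k+1}$ whenever $|k-\mu|\le K\sqrt n$;
\item $\bigl|\sigma h_k/e(P)-g((k-\mu)/\sigma)\bigr|\le\gamma$ for all $k$.
\end{enumerate}
\end{thm}

Part (a) concerns the whole coefficient sequence, including its exponentially small ends. The theorem does not settle the question for every labeling. In particular, the natural labelings may lie in the exceptional set.

Interlacing is not available here, since the roots need not be real. One of its consequences, however, holds for all posets and all labelings, and our proof rests on it.

\begin{thm}\label{thm:flow}
Let $p$ be a minimal element of a poset $P$ with at least two elements, and set $\rho^{P-p}_\alpha=0$ for the covers $\alpha$ that involve $p$. Then
\begin{equation}\label{eq:flow}
\sum_{\alpha\in H(P)}\bigl|\rho^P_\alpha-\rho^{P-p}_\alpha\bigr|\le1 .
\end{equation}
Consequently, for every labeling $\omega$,
\begin{equation}\label{eq:means}
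\mu(P-p,\omega)\le\mu(P,\omega)\le\mu(P-p,\omega)+1 .
\end{equation}
\end{thm}

Section~\ref{sec:flow} proves Theorem~\ref{thm:flow} by a recurrence on the first letter of a linear extension, and derives a concentration inequality from it. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, treating the central, intermediate and extreme coefficients separately. Section~\ref{sec:app} shows that ``unimodal'' cannot be replaced by ``real-rooted''. Section~\ref{sec:geo} restates the result for $h^*$-vectors of order polytopes.

We use the Chernoff, Azuma--Hoeffding and bounded differences inequalities in their standard forms \cite{McD}.

\section{Adjacency probabilities}\label{sec:flow}

In this section $L$ is a uniformly random element of $\LL(P)$.

\subsection{A unit flow}
The argument in the next lemma goes back to Edelman, Hibi and Stanley \cite{EHS}.

\begin{lem}\label{lem:unit}
We have $\sum_\alpha\rho_\alpha\le\hgt(P)-1$. Hence $n-\hgt(P)\le12\sigma^2\le n$.
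\end{lem}
\begin{proof}
Adjoin a least element $L_0$ and a greatest element $L_{n+1}$, and define $\rho$ on the new covers in the same way. Fix $p\in P$. Every linear extension of $P-p$ has exactly one earliest and one latest place where $p$ can be inserted. So $p$ immediately follows an element that it covers with probability $e(P-p)/e(P)$, and immediately precedes an element that covers it with the same probability. Thus $\rho$ is a unit flow on the Hasse diagram, and therefore a convex combination of maximal chains.
\end{proof}

\subsection{A recurrence for covariances}
Let $\Min P$ be the set of minimal elements. For a word $w$, let $\pi(w)$ be the probability that $L$ begins with $w$. When it is positive, $\pi(w)$ depends only on the set of letters of $w$. We need the following case of Fishburn's inequality.

\begin{lem}[Fishburn \cite{Fis}]\label{lem:fish}
If $u,v$ are distinct minimal elements of a finite poset $Q$, then $e(Q)\,e(Q-u-v)\ge e(Q-u)\,e(Q-v)$.
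\end{lem}

Taking $Q=P-p$ with $p\in\Min P$, we obtain
\begin{equation}\label{eq:fish}
\pi(puv)\ge\frac{\pi(pu)\,\pi(pv)}{\pi(p)}\qquad\text{for distinct }u,v\in\Min(P-p).
\end{equation}

Until the end of the proof of Theorem~\ref{thm:cov}, the letters $p,q,r$ denote minimal elements of $P$. Let $f\colon\Min P\to\R$ satisfy $\E f(L_1)=0$. The weights $\pi(pq)$ are symmetric and positive. So the Laplace equation
\begin{equation}\label{eq:lap}
\pi(p)f(p)=\sum_{q\ne p}\pi(pq)(\xi_p-\xi_q)\qquad(p\in\Min P)
\end{equation}
has a solution $\xi$. Define $\xi^p\colon\Min(P-p)\to\R$ by $\xi^p(q)=\xi_q$ for $q\in\Min P$, and by $\xi^p(y)=\xi_p$ for the elements $y$ that become minimal when $p$ is deleted.

\begin{lem}\label{lem:rec}
For $\alpha=(z,y)\in H(P)$,
\[
\Cov\bigl(f(L_1),J_\alpha\bigr)=\sum_{p\ne z}\pi(p)\Cov_{P-p}\bigl(\xi^p(L_1),J_\alpha\bigr)+B_\alpha .
\]
Here $B_\alpha=0$ if $z\notin\Min P$, and otherwise
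\[
B_\alpha=\sum_{q\ne z}(\xi_q-\xi_z)\Bigl[\pi(zqy)-\frac{\pi(zq)\pi(zy)}{\pi(z)}\Bigr].
\]
Each expression in square brackets is nonnegative.
\end{lem}
\begin{proof}
Write $\E[F\mid w]$ for the mean of $F$ given that $L$ begins with $w$. For any function $F$ on $\LL(P)$,
\begin{align*}
\Cov(f(L_1),F)&=\sum_p\sum_{q\ne p}\pi(pq)(\xi_p-\xi_q)\,\E[F\mid p],\\
\pi(p)\Cov\bigl(\xi^p(L_2),F\mid p\bigr)&=\sum_{q\ne p}\pi(pq)(\xi_q-\xi_p)\bigl(\E[F\mid pq]-\E[F\mid p]\bigr).
\end{align*}
Therefore
\[
\Cov(f(L_1),F)=\sum_p\pi(p)\Cov\bigl(\xi^p(L_2),F\mid p\bigr)+\sum_p\sum_{q\ne p}\pi(pq)(\xi_p-\xi_q)\,\E[F\mid pq].
\]
Take $F=J_\alpha$. In the double sum, the terms $(p,q)$ and $(q,p)$ cancel unless $z\in\{p,q\}$. If $z$ is minimal, what is left is $\sum_{q\ne z}(\xi_q-\xi_z)\pi(qzy)$. In that case the term $p=z$ of the first sum equals $-\sum_{q\ne z}(\xi_q-\xi_z)\pi(zq)\pi(zy)/\pi(z)$. This proves the formula.

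The bracket is clearly nonnegative if $\pi(zy)=0$. Otherwise $y$ is minimal in $P-z$, and \eqref{eq:fish} applies.
\end{proof}

\begin{rem}
Exchanging the first two letters of a linear extension also drives the induction of Chan and Pak \cite{CP}. They use it to control eigenvalues, whereas we need an $\ell^1$ bound.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:flow}}
We prove a stronger statement, which is suited to induction.

\begin{thm}\label{thm:cov}
For every nonempty finite poset $P$ and every $f\colon\Min P\to\R$,
\begin{equation}\label{eq:cov}
\sum_{\alpha\in H(P)}\bigl|\Cov(f(L_1),J_\alpha)\bigr|\le\sum_{\{p,q\}}\pi(pq)\,|f(p)-f(q)|,
\end{equation}
where the sum on the right is over unordered pairs of distinct minimal elements.
\end{thm}
\begin{proof}
For $n\le2$ the left side is zero. Let $n\ge3$, assume that $\E f(L_1)=0$, and choose $\xi$ as in \eqref{eq:lap}.

Fix a pair $\{p,q\}$. After the prefix $pq$, the set of elements below the third letter is $\emptyset$, $\{p\}$, $\{q\}$ or $\{p,q\}$. Split $\pi(pq)=N_\emptyset+N_p+N_q+N_{pq}$ accordingly, so that $N_\emptyset=\sum_{r\ne p,q}\pi(pqr)$. Also put
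\[
w_p=\sum_{y\notin\Min P}\frac{\pi(py)}{\pi(p)}=1-\sum_{r\ne p}\frac{\pi(pr)}{\pi(p)} .
\]

Apply Lemma~\ref{lem:rec}, and then the induction hypothesis to each function $\xi^p$. The left side of \eqref{eq:cov} is at most $\sum_{\{p,q\}}A_{pq}|\xi_p-\xi_q|$, where $A_{pq}$ has two parts. The induction hypothesis contributes $N_\emptyset+N_p+N_q$. The terms $B_\alpha$ contribute $N_p+N_q+2N_{pq}-\pi(pq)(w_p+w_q)$. Hence
\begin{align*}
A_{pq}&=\pi(pq)(2-w_p-w_q)-N_\emptyset\\
&=\frac{\pi(pq)^2}{\pi(p)}+\frac{\pi(pq)^2}{\pi(q)}+\sum_{r\ne p,q}\Bigl(\frac{\pi(pq)\pi(pr)}{\pi(p)}+\frac{\pi(pq)\pi(qr)}{\pi(q)}-\pi(pqr)\Bigr).
\end{align*}

List $\Min P$ so that $\xi$ weakly decreases. Let $s_{pr}$ be $1$ if $p$ precedes $r$, and $-1$ otherwise. By \eqref{eq:lap}, the right side of \eqref{eq:cov} is at least
\begin{equation}\label{eq:lower}
\sum_{\{p,r\}}\pi(pr)s_{pr}\bigl(f(p)-f(r)\bigr)=\sum_p\sum_{q,r\ne p}\frac{\pi(pq)\pi(pr)}{\pi(p)}\,s_{pr}(\xi_p-\xi_q).
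\end{equation}
The terms with $q=r$ match the first two terms of $A_{pq}$.

We compare the other terms one triple at a time. Let $p,q,r$ occur in this order, and put $u=\xi_p-\xi_q\ge0$ and $v=\xi_q-\xi_r\ge0$. Let $T_p=\pi(pq)\pi(pr)/\pi(p)$, and define $T_q$ and $T_r$ symmetrically. The triple contributes
\[
(2u+v)T_p+(u+2v)T_r-(u+v)T_q
\]
to \eqref{eq:lower}, and
\[
(2u+v)T_p+(u+2v)T_r+(u+v)\bigl(T_q-2\pi(pqr)\bigr)
\]
to the upper bound. The first minus the second is $2(u+v)(\pi(pqr)-T_q)$, which is nonnegative by \eqref{eq:fish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $f$ be the indicator of $p$, and divide \eqref{eq:cov} by $\pi(p)$. This gives
\[
\sum_\alpha\bigl|\E[J_\alpha\mid p]-\rho_\alpha^P\bigr|\le1-w_p .
\]
If $\alpha$ does not involve $p$, then $\E[J_\alpha\mid p]=\rho_\alpha^{P-p}$. The remaining conditional means add up to $w_p$. This proves \eqref{eq:flow}.

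Two incomparable elements are equally likely to be adjacent in either order. Hence
\[
\mu(P,\omega)=\frac{n-1}2+\frac12\sum_{(z,y)\in H(P)}\operatorname{sgn}\bigl(\omega(z)-\omega(y)\bigr)\,\rho^P_{(z,y)} .
\]
Subtracting the same formula for $P-p$ and using \eqref{eq:flow} gives \eqref{eq:means}.
\end{proof}

\subsection{Connection to interlacing}
We have $\mu(P,\omega)=\sum_\zeta 1/(1-\zeta)$, where $\zeta$ runs over the roots of $W_{P,\omega}$. On $(-\infty,0]$ the function $1/(1-\zeta)$ is increasing, with values in $(0,1]$. So \eqref{eq:means} is what one would conclude if $W_{P-p,\omega}$ interlaced $W_{P,\omega}$, as consecutive $\mathbf{s}$-Eulerian polynomials do \cite{SV}. Labeled chains show that both bounds in \eqref{eq:means} are attained.

\subsection{Concentration}
For antisymmetric functions $a,b$ on $P\times P$, put $\langle a,b\rangle=\sum a(p,q)b(p,q)$, summed over unordered pairs of elements of $P$. Let $a_L(p,q)$ be $1$ if $q$ immediately follows $p$ in $L$, be $-1$ if $p$ immediately follows $q$, and be $0$ otherwise. Set
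\[
\bar a=\E\, a_L,\qquad b_L=a_L-\bar a .
\]
Then $\bar a$ equals $\rho$ on covers, and it vanishes on pairs that do not form a cover. Since $\|a_L\|^2=n-1$, we have
\begin{equation}\label{eq:norm}
\|b_L\|^2=12\sigma^2-2\langle b_L,\bar a\rangle .
\end{equation}

\begin{cor}\label{cor:conc}
There is an absolute constant $C$ such that, for all $\lambda\in\R$ and all antisymmetric $b$ with entries in $[-2,2]$,
\[
\E\exp\bigl(\lambda\langle b_L,b\rangle\bigr)\le\exp(Cn\lambda^2).
\]
\end{cor}
\begin{proof}
Split $\langle a_L,b\rangle=\sum_i b(L_i,L_{i+1})$ into three sums: over the covers, over the incomparable pairs with $i$ odd, and over the incomparable pairs with $i$ even. By H\"older's inequality it suffices to treat each centered sum separately.

For the first sum, reveal the letters of $L$ one at a time. Given $L_1,\dots,L_i$, its conditional mean has three parts: the terms already seen, the conditional mean of the next term, and $\sum_\alpha b(\alpha)\rho_\alpha^{P-\{L_1,\dots,L_i\}}$. By \eqref{eq:flow}, the increments of this martingale are at most $8$ in absolute value. Azuma's inequality applies.

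For the second sum, condition on the sets $\{L_i,L_{i+1}\}$ with $i$ odd. The incomparable pairs among them are ordered independently and uniformly. So we have a sum of independent, bounded, symmetric variables. The third sum is handled in the same way.
\end{proof}

\section{The main result}\label{sec:main}

Fix $\delta\in(0,1)$, and let $\hgt(P)\le(1-\delta)n$ with $n$ large. By Lemma~\ref{lem:unit},
\[
\delta n/12\le\sigma^2\le n/12 .
\]
All estimates below are uniform in $P$. The letters $c$ and $C$ denote positive constants that do not depend on $n$, $P$, $\omega$ or $k$.

Only the relative order of the labels matters. We therefore take the labels $\omega_p$ to be independent and uniform on $[0,1)$. A property holds for \emph{almost all} $\omega$ if its probability tends to $1$ as $n\to\infty$.

\subsection{Random labels}
Let $\psi(x)=x-\lfloor x\rfloor-\frac12$. For antisymmetric $a$, put
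\[
X_a=\sum_{\{p,q\}}a(p,q)\,\psi(\omega_q-\omega_p).
\]
For distinct $u,v\in[0,1)$, the indicator of $u>v$ equals $\psi(v-u)+\frac12-(v-u)$. This is the familiar link between descents and sums of uniform variables \cite{Tan}. Summing along $L$ and subtracting the mean over $L$, we get
\begin{equation}\label{eq:desX}
\bigl|\des L-\mu-X_{b_L}\bigr|\le2 .
\end{equation}

\begin{lem}\label{lem:X}
If $\sum_q|a(p,q)|\le8$ for every $p$, then for $|\kappa|\le1$,
\[
\log\E_\omega e^{\kappa X_a}=\kappa^2\|a\|^2/24+O(n|\kappa|^3).
\]
\end{lem}
\begin{proof}
Assume $\kappa\ne0$, and reveal the labels in some fixed order $\prec$. Then $X_a$ is the sum of the bounded martingale differences $D_p=\sum_{q\prec p}a(q,p)\psi(\omega_p-\omega_q)$. Their conditional variances are
\[
v_p=\sum_{q,r\prec p}a(q,p)a(r,p)R(\omega_q-\omega_r),\qquad R(x)=\int_0^1\psi(y)\psi(y+x)\,dy .
\]
The periodic function $R$ has mean zero, and $R(0)=1/12$. So $\sum_p v_p=\|a\|^2/12+Q$ with $\E Q=0$. Changing one label changes $Q$ by $O(1)$. Hence $\E e^{\lambda Q}\le e^{Cn\lambda^2}$ for all $\lambda$.

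Let $\Lambda_p(\kappa)$ be the logarithm of the conditional mean of $e^{\kappa D_p}$ given the earlier labels. For $|\kappa|\le2$ it equals $\kappa^2v_p/2+O(|\kappa|^3)$. The variable $M_\kappa=\exp(\kappa X_a-\sum_p\Lambda_p(\kappa))$ has mean $1$, and
\[
\E e^{\kappa X_a}=\exp\bigl(\kappa^2\|a\|^2/24+O(n|\kappa|^3)\bigr)\;\E\bigl[M_\kappa e^{\kappa^2Q/2}\bigr].
\]
We have $M_\kappa^{1+|\kappa|}=M_{(1+|\kappa|)\kappa}\,e^{O(n|\kappa|^3)}$. H\"older's inequality with exponents $1+|\kappa|$ and $1+1/|\kappa|$ now gives $\E[M_\kappa e^{\pm\kappa^2Q/2}]\le e^{Cn|\kappa|^3}$. By the Cauchy--Schwarz inequality, the product of these two means is at least $1$. So each of them is $e^{O(n|\kappa|^3)}$.
\end{proof}

For fixed $\omega$, let $\Lambda(\kappa)=\log\E_L\, e^{\kappa(\des L-\mu)}$. We estimate it by a second moment argument combined with concentration, as is done for spin glasses at high temperature \cite{Tal}.

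\begin{lem}\label{lem:cgf}
\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item For fixed $z$, the difference $\Lambda(z/\sqrt n)-\sigma^2z^2/(2n)$ tends to $0$ in probability.
\item For every $\eta>0$ there is a $\kappa_0\in(0,1]$ with the following property. For every $\gamma>0$ there is a $K_0$ such that, with probability at least $1-\gamma$,
\begin{equation}\label{eq:cgf}
\bigl|\Lambda(\kappa)-\sigma^2\kappa^2/2\bigr|\le\eta n\kappa^2\qquad\text{whenever }K_0/\sqrt n\le|\kappa|\le\kappa_0 .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z=\E_L\exp(\kappa X_{b_L}-\sigma^2\kappa^2/2)$ with $|\kappa|\le1$. By \eqref{eq:desX},
\[
\log Z=\Lambda(\kappa)-\sigma^2\kappa^2/2+O(|\kappa|).
\]
Let $L'$ be an independent copy of $L$. Apply Lemma~\ref{lem:X} to $b_L$ and to $b_L+b_{L'}$, and use \eqref{eq:norm}:
\begin{align*}
\E_\omega Z&=e^{O(n|\kappa|^3)}\,\E_L\exp\Bigl(-\frac{\kappa^2}{12}\langle b_L,\bar a\rangle\Bigr),\\
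\E_\omega Z^2&=e^{O(n|\kappa|^3)}\,\E_{L,L'}\exp\Bigl(\frac{\kappa^2}{12}\bigl(\langle b_L,b_{L'}\rangle-\langle b_L,\bar a\rangle-\langle b_{L'},\bar a\rangle\bigr)\Bigr).
\end{align*}
Both expectations on the right are at least $1$, by Jensen's inequality. Both are at most $e^{Cn\kappa^4}$, by Corollary~\ref{cor:conc} and H\"older's inequality; for the term $\langle b_L,b_{L'}\rangle$ we condition on $L'$. So $\E Z$ and $\E Z^2$ are both $e^{O(n|\kappa|^3)}$. Part (i) follows from Chebyshev's inequality.

For (ii), put $z=\kappa\sqrt n$. Changing one label changes $\log Z$ by at most $4|\kappa|$, so
\begin{equation}\label{eq:logZ}
\PP\bigl(|\log Z-\E\log Z|\ge y\bigr)\le2e^{-y^2/(8z^2)} .
\end{equation}
By Jensen's inequality, $\E\log Z\le Cz^2|\kappa|$. By the Paley--Zygmund inequality, $Z\ge\E Z/2$ with probability at least $\frac14e^{-Cz^2|\kappa|}$. Comparing this with \eqref{eq:logZ} gives
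\[
|\E\log Z|\le C\bigl(z^2|\kappa|^{1/2}+|z|+1\bigr).
\]
Thus, if $|\kappa|$ is small and $|z|$ is large in terms of $\eta$, then $|\log Z|\le\eta z^2/4$ except with probability $2e^{-c\eta^2z^2}$. Sum this bound over the integers $z$ with $K_0-1\le|z|\le\kappa_0\sqrt n+1$. The sum is less than $\gamma$ when $K_0$ is large.

Finally, $\Lambda$ is convex with $\Lambda'(0)=0$, so it is monotone on each side of $0$. Passing from integer to real $z$ therefore costs only an additional $O(|z|)$.
\end{proof}

\subsection{Active positions}\label{sub:active}
Fix $\omega$. Suppose that two adjacent letters of $L$, with labels $y<y'$ in this order, are exchanged. Then $\des L$ changes by $1-j$, where $j\le 2$ is the number of their outer neighbors with label between $y$ and $y'$. Call a position $i$ \emph{active} if $L_i$ and $L_{i+1}$ are incomparable and exchanging them changes $\des L$. The change is then $\pm1$.

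We choose a random set $S$ of positions, independent of everything else. Mark each position with probability $1/2$, independently. Let $S$ consist of the marked positions with no other mark within distance $2$. Any set $I$ of positions contains at least $|I|/5$ positions at mutual distance at least $5$. These belong to $S$ independently, each with probability at least $1/32$. Hence
\begin{equation}\label{eq:S}
\PP\bigl(|S\cap I|<|I|/400\bigr)\le e^{-c|I|}.
\end{equation}

Let $m$ be the number of active positions in $S$. Let $d$ be the number of these at which the exchange lowers $\des L$, and put $u=m-d$. Exchanges at different positions of $S$ do not affect one another. So, for fixed $S$, the exchanges at the active positions of $S$ partition $\LL(P)$ into \emph{cubes}. A cube has $2^m$ elements, and $\des L-d$ is constant on it.

For $t>0$, let $\PP_t$ give $L$ probability proportional to $t^{\des L}$. Given $S$ and the cube, $d$ is binomial with parameters $m$ and $t/(1+t)$. Given $\des L=k$, the law of $(L,S)$ does not depend on $t$. Since $\binom m{d+1}=\binom md\frac u{d+1}$, we have
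\begin{equation}\label{eq:ratio}
\frac{h_{k+1}}{h_k}\ge\E\Bigl[\frac u{d+1}\Bigm|\des L=k\Bigr]\qquad\text{whenever }h_k>0 .
\end{equation}

\begin{lem}\label{lem:many}
There are $c_1,c_2\in(0,1)$, depending only on $\delta$, such that for almost all $\omega$,
\begin{equation}\label{eq:many}
\PP_1(m<c_1n)\le e^{-c_2n}.
\end{equation}
\end{lem}
\begin{proof}
The number of positions $i$ with $L_i$ and $L_{i+1}$ incomparable is $n-1-\sum_\alpha J_\alpha$. By Lemma~\ref{lem:unit} its mean is at least $\delta n$. By Corollary~\ref{cor:conc} it is at least $\delta n/2$, except with probability $e^{-cn}$.

For such an $L$, choose at least $\delta n/10$ of these positions so that the windows $\{i-1,\dots,i+2\}$ are disjoint subsets of $\{1,\dots,n\}$. With respect to $\omega$, they are active independently, each with probability $2/3$. Together with \eqref{eq:S}, this shows that $m\ge c_1n$ except with probability $e^{-2c_2n}$ over $(\omega,L,S)$. Now apply Markov's inequality in $\omega$.
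\end{proof}

Lemma~\ref{lem:many} says nothing about the extreme coefficients, which may be far smaller than $e^{-c_2n}e(P)$. For these we need the next lemma.

\begin{lem}\label{lem:loose}
Fix $\eps>0$. For almost all $\omega$ the following holds, uniformly over all $k$ with $h_k>0$ and $|k-n/2|\ge\eps n/2$. Given $\des L=k$, we have $m\ge n^{0.8}/400$ with probability $1-o(1)$.
\end{lem}
\begin{proof}
Let $\ell=\lceil\sqrt{\log n}\,\rceil$. Cut $L$ into \emph{big blocks} of length $\ell^4$ and a shorter remainder. Cut each big block into \emph{small blocks} of length $\ell$. We regard each block as a subposet of $P$. Call a big block \emph{loose} if
\begin{enumerate}[label=(\roman*)]
\item it has at least five maximal elements, or
\item one of its small blocks has two linear extensions whose numbers of descents differ by at least $3$.
\end{enumerate}
A small block with five maximal elements has the property in (ii): list those five last, in increasing or in decreasing order of label.

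\emph{Step 1. For almost all $\omega$, every $L$ with $|\des L-n/2|\ge\eps n/2$ has at least $n^{0.9}$ loose blocks.}

Take a linear extension and select fewer than $n^{0.9}$ of its big blocks. Suppose that every other big block, and each of its small blocks, has at most four maximal elements. Record the selection, the words in the selected blocks and in the remainder, and the underlying sets of all other small blocks. Call this record a \emph{sketch}. The set of sketches does not depend on $\omega$.

The underlying set of a block is determined by its maximal elements and by the set of earlier letters. So each unselected big block has at most $(n+1)^4$ possible sets. Given that set, each of its small blocks has at most $(\ell^4+1)^4$. The number of sketches is therefore at most
\[
2^{n/\ell^4}\cdot n^{\ell^4(n^{0.9}+1)}\cdot(n+1)^{4n/\ell^4}\cdot(\ell^4+1)^{4n/\ell}=e^{o(n)} .
\]
For each sketch, fix one linear extension $L^*$ that has it. By the bounded differences inequality and a union bound, for almost all $\omega$ every $L^*$ satisfies $|\des L^*-n/2|\le\eps n/4$.

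Now let $L$ have fewer than $n^{0.9}$ loose blocks. Selecting these blocks gives a sketch. Since (ii) fails in all other big blocks, $|\des L-\des L^*|\le3n/\ell$. This proves Step 1.

\emph{Step 2. Loose blocks produce active positions.}

Inside a loose block, some sequence of exchanges of adjacent incomparable letters changes $\des L$. In case (i), move five maximal elements to the end of the block, arrange them increasingly, and then arrange them decreasingly. In case (ii), pass through the two given linear extensions of the small block. In both cases the two arrangements differ by at least $3$ descents internally, and the two outer gaps can cancel at most $2$.

Stop just before the first exchange that changes $\des L$. This gives an $L'$ with $\des L'=\des L$ and with an active position inside the block. We can recover $L$ from $L'$ by relocating five letters or by permuting one small block. So, for a given big block, each $L'$ arises from at most $\ell^{40}+\ell^3\,\ell!=n^{o(1)}$ words $L$.

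Let $L$ be uniform subject to $\des L=k$, and consider the big blocks of one parity. Condition on the letters outside these blocks and on their underlying sets. Condition also on the number of descents in each of them, counting its two outer gaps. The blocks are then independent and uniform. By the previous paragraph, the probability that a block contains an active position is at least $n^{-o(1)}$ times the probability that it is loose.

If the expected number of loose blocks of this parity is below $n^{0.9}/4$, then there are fewer than $n^{0.9}/2$ of them with probability $1-o(1)$. Otherwise there are at least $n^{0.8}$ active positions with probability $1-o(1)$. Both statements follow from Chebyshev's inequality. By Step 1, one of the two parities always has at least $n^{0.9}/2$ loose blocks. So $L$ has at least $n^{0.8}$ active positions with probability $1-o(1)$, and \eqref{eq:S} completes the proof.
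\end{proof}

\subsection{The central coefficients}

\begin{prop}\label{prop:center}
For fixed $K,\gamma>0$, parts \emph{(b)} and \emph{(c)} of Theorem~\ref{thm:main} hold for almost all $\omega$.
\end{prop}
\begin{proof}
It suffices to show that every sequence of admissible posets with $n\to\infty$ has a subsequence along which (b) and (c) eventually hold, almost surely. By Lemmas~\ref{lem:cgf}(i) and~\ref{lem:many}, we can choose the subsequence so that $\sigma^2/n$ converges and, almost surely, two things happen. The convergence in Lemma~\ref{lem:cgf}(i) holds for all rational $z$, and \eqref{eq:many} holds for all large $n$.

Fix such a sequence of labelings. By convexity the moment generating functions converge everywhere. So the characteristic function $\varphi$ of $(\des L-\mu)/\sigma$ tends to $e^{-y^2/2}$. Conditioning on $S$ and the cube gives
\[
|\varphi(y)|\le\E\,|\cos(y/2\sigma)|^m\le e^{-cy^2}+e^{-c_2n}\qquad(|y|\le\pi\sigma).
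\]
Let $p_k=h_k/e(P)$, and let $\Delta$ be the forward difference. Fourier inversion gives
\[
\sigma^{j+1}\Delta^jp_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\bigl(\sigma(e^{-iy/\sigma}-1)\bigr)^j\varphi(y)\,e^{-iy(k-\mu)/\sigma}\,dy .
\]
For $j=0,1,2$, dominated convergence shows that this equals $g^{(j)}((k-\mu)/\sigma)+o(1)$, uniformly in $k$. The case $j=0$ is (c). For (b), note that $g'^2-gg''=g^2$. Therefore
\[
\sigma^4(p_k^2-p_{k-1}p_{k+1})=\sigma^4\bigl(\Delta p_k\,\Delta p_{k-1}-p_k\,\Delta^2p_{k-1}\bigr)=g\Bigl(\frac{k-\mu}\sigma\Bigr)^2+o(1),
\]
which is positive for $|k-\mu|\le K\sqrt n$ and large $n$.
\end{proof}

\subsection{The intermediate coefficients}
We now fix the remaining constants. Let $\eta\in(0,1/256)$ be small in terms of $c_1$ and $c_2$, as specified in the next proof. Let $\kappa_0$ be given by Lemma~\ref{lem:cgf}(ii), and put
\[
\eps=\frac{\delta}{18}\min(\kappa_0,\,c_2/2).
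\]

Assume \eqref{eq:cgf}, and let $t=e^{-\kappa}$ with $2K_0/\sqrt n\le\kappa\le2\kappa_0/3$. For $|\lambda|\le\kappa/2$,
\[
\log\E_t\, e^{\lambda(\des L-\mu+\kappa\sigma^2)}=\Lambda(\lambda-\kappa)-\Lambda(-\kappa)+\lambda\kappa\sigma^2\le\lambda^2\sigma^2/2+4\eta n\kappa^2 .
\]
Taking $\lambda=\pm x\kappa$ with $0<x\le1/2$, we get
\begin{equation}\label{eq:tilt}
\PP_t\bigl(|\des L-\mu+\kappa\sigma^2|\ge x\kappa n\bigr)\le2\exp\bigl(-(x^2/2-4\eta)\,n\kappa^2\bigr).
\end{equation}
Let $Y$ be the conditional mean of $\des L$ under $\PP_t$, given $S$ and the cube. By Jensen's inequality, \eqref{eq:tilt} also holds with $Y$ in place of $\des L$.

\begin{prop}\label{prop:middle}
There is a $K_1$, depending only on $\delta$ and $K_0$, with the following property. If $n$ is large and $\omega$ satisfies \eqref{eq:cgf} and \eqref{eq:many}, then $h_k<h_{k+1}$ whenever $K_1\sqrt n\le\mu-k\le\eps n$.
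\end{prop}
\begin{proof}
Let $\kappa=(\mu-k)/\sigma^2$, $t=e^{-\kappa}$ and $z=\kappa\sqrt n$. Then $z\ge12K_1$ and $\kappa\le12\eps/\delta$, so \eqref{eq:tilt} applies and bounds the deviations from $k$. Also, $\PP_t\le e^{\kappa n}\,\PP_1$, so $\PP_t(m<c_1n)\le e^{-c_2n/2}$. By \eqref{eq:ratio}, it suffices to prove that
\begin{equation}\label{eq:goal}
\E_t\Bigl[\mathbf 1_{\des L=k}\,\frac{u-d-1}{d+1}\Bigr]>0 .
\end{equation}

Let $\theta=t/(1+t)$. Then $1/4\le\theta\le1/2$ and $1-2\theta\ge\kappa/3$. Consider a cube with $m\ge c_1n$. Its elements with $k$ descents have $d=m\theta+k-Y$, so
\begin{equation}\label{eq:ud}
u-d-1=m(1-2\theta)-1-2(k-Y)\ge c_1\kappa n/4-2(k-Y).
\end{equation}
By Stirling's formula, the conditional probability of $\des L=k$ in this cube is at most $Cn^{-1/2}e^{-c(k-Y)^2/n}$. If $|k-Y|\le m/8$, it is at least $cn^{-1/2}e^{-C(k-Y)^2/n}$. These constants depend only on $c_1$.

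Take $\eta$ so small that $4\sqrt\eta\le c_1/16$. For large $K_1$, \eqref{eq:tilt} shows that the cubes with $m\ge c_1n$ and $|k-Y|\le4\sqrt\eta\,\kappa n$ have total probability at least $1/2$. On them, the quotient in \eqref{eq:goal} is at least $c_1\kappa/8$. So they contribute at least
\[
c\,n^{-1}e^{-C_1\eta z^2},
\]
where $C_1$ depends only on $c_1$.

By \eqref{eq:ud}, a cube with $m\ge c_1n$ can contribute negatively only if $k-Y\ge c_1\kappa n/8$. Then the quotient is at least $-8(k-Y)/m$, so the conditional contribution of the cube is at least $-C/n$. On cubes with $m<c_1n$ the quotient is at least $-1$. By \eqref{eq:tilt} with $x=c_1/8$, the negative contributions have total size at most
\[
Cn^{-1}e^{-(c_1^2/128-4\eta)z^2}+e^{-c_2n/2}.
\]
Choose $\eta$ so that $(C_1+4)\eta\le c_1^2/256$ and $C_1\eta\le c_2/4$. Since $12K_1\le z\le\sqrt n$, inequality \eqref{eq:goal} holds once $K_1$ and $n$ are large.
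\end{proof}

\subsection{The extreme coefficients}
Let $N(j)$ be the number of maps $f\colon P\to\{0,\dots,j\}$ such that $p<q$ implies $f(p)\le f(q)$, with strict inequality if $\omega_p>\omega_q$. By the theory of $P$-partitions \cite[Section~3.15]{EC},
\begin{equation}\label{eq:series}
\sum_{j\ge0}N(j)x^j=\frac{W_{P,\omega}(x)}{(1-x)^{n+1}} .
\end{equation}
The following fact is known for order polynomials \cite{Bre,CPP}. We include the short proof for arbitrary labelings.

\begin{lem}\label{lem:N}
The sequence $N(j)$ is weakly increasing and log-concave.
\end{lem}
\begin{proof}
Monotonicity is clear. The maps $P\to\Z$ that satisfy the order conditions form a distributive lattice, which is invariant under adding constants. Let $\mathcal A$ consist of those with values in $[0,j+1]$, and $\mathcal B$ of those with values in $[1,j]$. The maps in $\mathcal A\wedge\mathcal B$ have values in $[0,j]$, and those in $\mathcal A\vee\mathcal B$ have values in $[1,j+1]$. Daykin's inequality $|\mathcal A||\mathcal B|\le|\mathcal A\wedge\mathcal B||\mathcal A\vee\mathcal B|$ \cite{Day} gives $N(j+1)N(j-1)\le N(j)^2$.
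\end{proof}

\begin{prop}\label{prop:far}
Let $n$ be large. Suppose that $\omega$ satisfies \eqref{eq:cgf}, the conclusion of Lemma~\ref{lem:loose}, and $|\mu-n/2|\le\eps n/2$. Then $h_k<h_{k+1}$ whenever $h_k>0$ and $k\le\mu-\eps n$.
\end{prop}
\begin{proof}
Let $t_0=e^{-\eps}$, and fix $\theta_0$ with $t_0/(1+t_0)<\theta_0<1/2$. Call an integer $j\le\mu-\eps n$ \emph{visible} if $\PP_t(\des L=j)\ge\exp(-n^{0.7})$ for some $t\in(0,t_0]$.

For $t\le t_0$, Hoeffding's inequality on each cube gives
\[
\PP_t\bigl(m\ge n^{0.8}/400\text{ and }d>\theta_0m\bigr)\le\exp(-cn^{0.8}).
\]
Combine this with Lemma~\ref{lem:loose}. If $j$ is visible, then given $\des L=j$ we have
\begin{equation}\label{eq:typ}
m\ge n^{0.8}/400\quad\text{and}\quad d\le\theta_0m\qquad\text{with probability }1-o(1).
\end{equation}
By \eqref{eq:ratio}, it follows that $h_{j+1}/h_j\ge(1-o(1))(1-\theta_0)/\theta_0>1$. So it remains to prove that $k$ is visible.

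For $t\le t_0$, let $G$ be independent of $L$, with
\[
\PP_t(G=j)=\binom{n+j}jt^j(1-t)^{n+1}.
\]
By \eqref{eq:series}, the probability that $\des L+G=j$ is proportional to $N(j)t^j$. Call a maximizer of this expression a \emph{mode at $t$}.

The variable $G$ is a sum of $n+1$ independent geometric variables. So, except with probability $n^{-4}$, it lies in $[a(t),\,a(t)+2n^{0.6}]$, where
\[
a(t)=\max\Bigl(0,\ \frac{(n+1)t}{1-t}-n^{0.6}\Bigr).
\]
Since $0\le\des L<n$, every mode $M$ has probability at least $1/(4n)$. Hence there is an integer $k'$ with
\begin{equation}\label{eq:near}
\PP_t(\des L=k')\ge\frac1{5n}\qquad\text{and}\qquad0\le M-a(t)-k'\le2n^{0.6}.
\end{equation}

Let $t_1=n^{-10}$. Suppose first that some mode at $t_1$ is at least $k$. Since $N(k)>0$, Lemma~\ref{lem:N} shows that $k$ is a mode at $t=\min(t_1,N(k)/N(k+1))$. For this $t$ we have $\PP_t(G\ne0)\le(n+1)t_1$. So $\PP_t(\des L=k)\ge1/(5n)$, and $k$ is visible.

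Suppose instead that all modes at $t_1$ are less than $k$. Note that $a(t_1)=0$. At $t=t_0$, inequality \eqref{eq:tilt} with $\kappa=\eps$ and $x=1/4$ forces $k'>\mu-\eps n/2$ in \eqref{eq:near}. So every mode $M$ at $t_0$ satisfies $M-a(t_0)>k$.

By Lemma~\ref{lem:N}, the modes at each $t$ form an interval of integers. Moreover, the points $(t,y)$ with $t_1\le t\le t_0$ and $y$ in the convex hull of the modes at $t$ form a connected staircase. The continuous function $y-a(t)$ therefore takes the value $k$ at one of these points. Apply \eqref{eq:near} there, with $M=\lfloor y\rfloor$. We obtain $t\in[t_1,t_0]$ and $k'$ such that
\[
\PP_t(\des L=k')\ge\frac1{5n}\qquad\text{and}\qquad0\le r:=k-k'\le3n^{0.6}.
\]

In particular, $k'$ is visible. By \eqref{eq:typ}, given $\des L=k'$ we have $u\ge r$ with probability at least $1/2$. When $u\ge r$, we have $\binom m{d+r}\ge n^{-r}\binom md$. Hence
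\[
\PP_t(\des L=k)\ge\frac12\Bigl(\frac tn\Bigr)^r\frac1{5n}\ge\exp(-n^{0.7}),
\]
and $k$ is visible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $K_0$ so that \eqref{eq:cgf} holds with probability at least $1-\gamma/4$, and let $K_1$ be given by Proposition~\ref{prop:middle}. The mean $\mu$ has expectation $(n-1)/2$, and changing one label changes it by at most $2$. So $|\mu-n/2|\le\eps n/2$ for almost all $\omega$.

By Lemmas~\ref{lem:many} and~\ref{lem:loose} and Propositions~\ref{prop:middle} and~\ref{prop:far}, with probability at least $1-\gamma/4-o(1)$,
\[
h_k\le h_{k+1}\qquad\text{for all }k\le\mu-K_1\sqrt n .
\]
Replacing each $\omega_p$ by $1-\omega_p$ preserves the law of the labels and reverses the coefficient sequence. So, with the same probability,
\[
h_{k-1}\ge h_k\qquad\text{for all }k\ge\mu+K_1\sqrt n .
\]

Finally, apply Proposition~\ref{prop:center} with $\max(K,K_1+1)$ in place of $K$. For almost all $\omega$ it gives (b) and (c). It also shows that the coefficients are positive and log-concave on an interval that overlaps both of the ranges above. The whole sequence is then unimodal. The total probability of failure is at most $\gamma/2+o(1)$, which is less than $\gamma$ for large $n$. \qed

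\section{Applications}\label{sec:app}

\subsection{Asymptotic normality}
The variance \eqref{eq:sigma} depends only on the poset. For an antichain it is $(n-1)/12$, in agreement with the classical central limit theorem for Eulerian numbers. For a disjoint union of chains with $n_1,n_2,\dots$ elements, every cover in the $i$th chain has adjacency probability $n_i/n$. So
\[
\sigma^2=\frac n{12}\Bigl(1-\sum_i\frac{n_i^3}{n^3}\Bigr)+O(1).
\]
In general, Lemma~\ref{lem:unit} gives $\sum_\alpha\rho_\alpha^2<\hgt(P)$, and we obtain the following.

\begin{cor}
If $\hgt(P)=o(n)$, then for almost all labelings the coefficients of $W_{P,\omega}$ obey a Gaussian local limit law with variance $(1+o(1))\,n/12$.
\end{cor}

\subsection{Nonreal roots}
Theorem~\ref{thm:main} cannot be deduced from a statement about real roots.

\begin{cor}
There are arbitrarily large posets $P$ such that, for almost all $\omega$, the polynomial $W_{P,\omega}$ is unimodal but has nonreal roots.
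\end{cor}
\begin{proof}
By \cite{BrC}, there is a labeled poset $(Q,\omega_Q)$ whose polynomial has a nonreal root. Let $P$ be the ordinal sum
\[
\{z_0\}\oplus Q\oplus\{z_1\}\oplus Q\oplus\dots\oplus Q\oplus\{z_r\}.
\]
Since $Q$ is not a chain, Theorem~\ref{thm:main} applies as $r\to\infty$.

The polynomial $W_{P,\omega}$ is a product with one factor for each copy of $Q$. Suppose that the $i$th copy is labeled in the pattern $\omega_Q$, with all its labels greater than $\omega(z_{i-1})$ and less than $\omega(z_i)$. Then the $i$th factor is $W_{Q,\omega_Q}$. For odd $i$ these events are independent, each with probability $1/(|Q|+2)!$. So one of them occurs for almost all $\omega$.
\end{proof}

\begin{rem}
Removing the height hypothesis from Theorem~\ref{thm:main}(a) altogether would answer the unimodality question in full. Indeed, suppose that $W_{Q,\omega_Q}$ were not unimodal, and let $P$ be the ordinal sum of $Q$ and a long chain. Then $W_{P,\omega}$ would be a monomial times $W_{Q,\omega_Q}$ for a proportion at least $1/(|Q|+1)!$ of the labelings.
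\end{rem}

\section{Geometric consequences}\label{sec:geo}

Savage and Visontai \cite{SV} deduced from their theorem that lecture hall polytopes have unimodal $h^*$-vectors. Our result has a similar reading for the \emph{order polytope}
\[
\mathcal O(P)=\{y\in[0,1]^P\mid y_p\le y_q\text{ whenever }p<q\}.
\]
Regard the labels as a generic point $\omega$ of the unit cube. The facet $y_p=y_q$ of a cover $(p,q)$ is visible from $\omega$ exactly when $\omega_p>\omega_q$. Let $\mathcal O_\omega(P)$ be the half-open polytope obtained by removing the visible facets. Then $N(j)$ counts the lattice points of its $j$th dilate. Equivalently, $N(j)$ is the number of points of the translated lattice $\omega+\Z^P$ in $(j+1)\,\mathcal O(P)$. By \eqref{eq:series}, the $h^*$-polynomial of $\mathcal O_\omega(P)$ is $W_{P,\omega}$.

\begin{cor}
Fix $\delta>0$. The set of points $\omega\in[0,1]^P$ for which $\mathcal O_\omega(P)$ has a unimodal $h^*$-vector has volume $1-o(1)$ as $n\to\infty$, uniformly over all posets with $n$ elements and height at most $(1-\delta)n$.
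\end{cor}

\end{document}
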